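\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}

\title{On Reconstructing Polytopes and Convex Bodies from the
Distribution of Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the distribution of the distance between two random points of a
body in $\RR^d$, or equivalently, for a convex body, its chord length
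distribution. We show that it determines the number of complete flags of
every convex polytope. As the main application, we prove that a generic
simple polytope in any dimension, and a generic polygonal domain in the
plane, is determined by this distribution among all polyhedral sets. In
dimension three, a generic convex polyhedron of any combinatorial type is
determined among all convex polyhedra. Finally, we show that Blaschke's
question has a positive answer for a typical plane convex body.
\end{abstract}

\section*{Introduction}

Suppose that we wish to recognize a solid object, and that all we can
measure is the distance between two of its points drawn at random. This is
the information which small-angle scattering provides about a homogeneous
particle. For a compact set $X \subset \RR^d$ of positive volume, let
$\mu_X$ be the image of the Lebesgue measure on $X \times X$ under $(x,y)
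\mapsto |x-y|$. Normalizing $\mu_X$ to a probability measure loses nothing,
since the volume can be read off from the behavior near $0$. We call $X$
\emph{reconstructible} in a class of sets if every member $Y$ of the class
with $\mu_Y = \mu_X$ is congruent to $X$, reflections being allowed.

If $X$ is convex, $\mu_X$ carries the same information as the distribution
of the length of the chord which $X$ cuts from a random line
(see~\cite{San} and~\eqref{eqChord} below). Blaschke~\cite{Bla} asked
whether this distribution determines a plane convex body. Mallows and
Clark~\cite{MC} found two non-congruent convex dodecagons with the same
distribution, so the best one can hope for is that such examples are rare.
Gates~\cite{Gat} treated triangles and quadrilaterals, and
Waksman~\cite{Wak} reconstructed generic convex polygons. Recently,
O'Hara~\cite{OH} extended the reconstruction to non-convex polygonal
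domains. His theorem compares two generic domains, and he leaves open
whether a generic domain can share its distribution with a non-generic one.
In dimension three, $\mu_X$ has been computed for polyhedra~\cite{Cic}.
However, we know of no generic uniqueness theorem in any dimension $d \ge
3$, nor of one for typical plane convex bodies.

For finite point configurations, Boutin and Kemper~\cite{BK1,BK2} developed
a method which yields statements of the desired kind. One records the
distribution of the invariants of small sub-configurations. A second
configuration with the same distribution gives a bijection between
sub-configurations. This bijection has to respect the algebraic relations
between the invariants, and one shows that it therefore comes from a
relabeling of the points. We apply this method to the vertices of a
polytope, with triangles as the sub-configurations. Two obstacles have no
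counterpart for finite sets. The vertices contribute to $\mu_X$ with signs,
so in a non-generic polytope their contributions may cancel. Moreover, the
competing polytope may a priori have any number of vertices.

By a \emph{polyhedral set} we mean a finite union of $d$-dimensional
simplices in $\RR^d$. A \emph{polygonal domain} is a compact plane set
bounded by finitely many disjoint simple closed polygons. In
Section~\ref{sGauss}, we expand the Gaussian transform of $\mu_X$ in a
linearly independent family of iterated integrals. This turns $\mu_X$ into
a finite list of coefficients. In Section~\ref{sFlags}, we show that one of
the coefficients counts the flags of $X$ (Theorem~\ref{tFlags}). No
genericity is needed here, and the result bounds the number of vertices of
every competitor. In Section~\ref{sGeneral}, other coefficients provide the
triangles, and we carry out the relabeling argument. The outcome is that
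\emph{a generic simple polytope in $\RR^d$ and a generic polygonal domain
are reconstructible among all polyhedral sets}, convex or not
(Corollary~\ref{cSimple}). For $d = 2$ this settles O'Hara's question for
an explicit generic class, whose definition differs from his. We also show
that \emph{a generic convex polyhedron in $\RR^3$ of any combinatorial type
is reconstructible among all convex polyhedra} (Corollary~\ref{cThree}).

In the final section, we leave the polyhedral setting. We prove that a
generic convex polygon is reconstructible among all plane convex bodies,
and that \emph{the same holds for every plane convex body outside a set of
first Baire category} (Theorem~\ref{tBaire}). Remark~\ref{rOpen} lists the
cases which remain open.

\section{Gaussian integrals over polytopes} \label{sGauss}

The goal of this section is to expand the function
\[
Z_X(t) := \int e^{-tr^2}\,d\mu_X(r) = \int_X\int_X e^{-t|x-y|^2}\,dx\,dy
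\qquad (t > 0)
\]
for a polyhedral set $X$. A \emph{word} of length $k$ is a tuple $a =
(a_1,\ldots,a_k)$ of positive real numbers. Set $I_\emptyset := 1$ and
\[
I_{(a_1,\ldots,a_k)}(t) := \int_0^t s^{-1/2} e^{-a_1 s}
I_{(a_2,\ldots,a_k)}(s)\,ds.
\]
By a \emph{term} we mean a function
\begin{equation} \label{eqTerm}
t^{-m/2} e^{-bt} I_a(t) \qquad \text{with } m \in \ZZ,\ b \ge 0,\ a
\text{ a word}.
\end{equation}
The first lemma is an instance of a standard independence principle for
iterated integrals (see~\cite{DDMS}). We include the proof.

\begin{lemma} \label{lIndep}
The terms~\eqref{eqTerm} are linearly independent over $\RR$.
\end{lemma}

\begin{proof}
Fix a finite set of numbers from which the exponents $b$ and the letters
$a_i$ are taken. Let $K$ be the differential field generated over $\RR$ by
$s := \sqrt t$ and the corresponding exponentials. Distinct exponentials
are linearly independent over $\RR(s)$, as their growth shows. So it
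suffices to prove that the $I_a$ are linearly independent over $K$.

We first claim that a sum $\sum_{\alpha > 0} c_\alpha t^{-1/2} e^{-\alpha
t}$ with real coefficients has no antiderivative in $K$ unless it is zero.
By the geometric series, every element of $K$ has a unique formal expansion
$\sum_\beta r_\beta(s) e^{-\beta t}$ with $r_\beta \in \RR(s)$ and $\beta
\to \infty$. This expansion is compatible with differentiation. For an
antiderivative we would obtain $dr_\alpha/ds - 2\alpha s\, r_\alpha =
2c_\alpha$. A rational solution of this equation has no finite pole, and
comparing degrees gives $r_\alpha = 0$. Hence $c_\alpha = 0$, as claimed.

Now assume that there is a non-trivial relation $\sum_a \kappa_a I_a = 0$
over $K$. Choose it so that the maximal length $k \ge 1$ of its words is
minimal, and subject to this, so that it has as few words of length $k$ as
possible. We may assume that one of these has the coefficient~$1$. By
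minimality, the derivative of the relation is the trivial relation. Thus
all $\kappa_a$ with $a$ of length $k$ are constant, and for each word $a'$
of length $k-1$ we have
\[
\frac{d\kappa_{a'}}{dt} + \sum_\alpha \kappa_{(\alpha,a')}\, t^{-1/2}
e^{-\alpha t} = 0.
\]
By the claim all $\kappa_{(\alpha,a')}$ vanish, a contradiction.
\end{proof}

So it makes sense to say that a term \emph{occurs} in a linear combination
of terms, and to speak of its coefficient.

Let $A \subseteq \RR^d$ be an affine subspace of dimension $j$, and write
$o_A$ for its point nearest to the origin. A \emph{step function} on $A$ is
a linear combination of indicator functions of $j$-dimensional convex
polytopes in $A$, taken up to null sets. For $j = 0$ it is just a number.
For each hyperplane $B$ of $A$ choose a unit normal $\nu_B$ parallel to
$A$. The \emph{jump}
\[
f_B(x) := \lim_{\varepsilon \downarrow 0} \bigl(f(x - \varepsilon\nu_B) -
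f(x + \varepsilon\nu_B)\bigr)
\]
of a step function $f$ is a step function on $B$, and it is zero for all
but finitely many $B$. Taking jumps along a chain $\fl = (A_0 \subset
\cdots \subset A_j = A)$ of affine subspaces with $\dim A_i = i$, we end
with a number $\mult_f(\fl)$. Such iterated jumps are familiar from
Hadwiger's work on equidecomposability~\cite{Had}.

If $\mult_f(\fl) \ne 0$, we call $\fl$ a \emph{flag} of $f$, the point
$A_0$ a \emph{vertex}, and the line $A_1$ an \emph{edge line}. The flags,
vertices and edge lines of a polyhedral set $X$ are those of $\one_X$. For
a convex polytope or a polygonal domain, the flags are given by the
complete flags of faces, and they have multiplicity $\pm 1$. Every edge
line contains at least two vertices, since a non-zero step function on a
line has at least two jumps.

Finally, we set
\[
\Gamma(f) := (t/\pi)^{j/2} \int_A f(x)\, e^{-t|x-o_A|^2}\,dx
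\quad \text{and} \quad
\eta_i(\fl) := \langle o_{A_{i-1}} - o_{A_i}, \nu_{A_{i-1}} \rangle.
\]
Observe that $\eta_i^2 = |o_{A_{i-1}}|^2 - |o_{A_i}|^2$. Part~(a) of the
next lemma is a Gaussian form of Schl\"afli's differential formula.

\begin{lemma} \label{lGauss}
Let $f$ be a step function on $A$, where $\dim A = j$.
\begin{enumerate}
\item[(a)] Summing over the flags of $f$ for which all $\eta_i$ are
non-zero, we have
\[
\Gamma(f) = (2\sqrt\pi)^{-j} \sum_\fl \mult_f(\fl)\, \eta_j \cdots
\eta_1\, I_{(\eta_j^2,\ldots,\eta_1^2)}.
\]
\item[(b)] For a polynomial $h$, the difference
\[
\int_A f h\, e^{-t|x|^2} dx \; - \; \pi^{j/2} h(o_A)\, t^{-j/2}
e^{-|o_A|^2 t}\, \Gamma(f)
\]
is a linear combination of functions $t^{-m/2} e^{-|o_B|^2 t}\,
\Gamma(\tilde f)$. Here $\tilde f$ is $f$ or an iterated jump of $f$, $B$
is the subspace on which $\tilde f$ is defined, and $m \ge \max\{2j - \dim
B,\, j+1\}$.
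\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $j = 0$. Let $j \ge 1$. The divergence theorem
for the vector field $(x - o_A) e^{-t|x-o_A|^2}$ yields
\[
\frac{d}{dt}\Gamma(f) = \frac{1}{2\sqrt{\pi t}} \sum_B \eta_B\,
e^{-\eta_B^2 t}\, \Gamma(f_B), \qquad \eta_B := \langle o_B - o_A, \nu_B
\rangle.
\]
Since $\Gamma(f) \to 0$ for $t \to 0$, part~(a) follows by induction
on~$j$.

For~(b), write $h = h(o_A) + \langle x - o_A, V \rangle$, where $V$ is a
polynomial vector field on $A$ of smaller degree than $h$. Integration by
parts gives
\[
\int_A f \langle x - o_A, V \rangle e^{-t|x|^2} = \frac{1}{2t} \Bigl(
\int_A f\, (\operatorname{div} V)\, e^{-t|x|^2} - \sum_B \int_B f_B \langle
V, \nu_B \rangle e^{-t|x|^2} \Bigr).
\]
Now use induction on $j$ and on the degree of $h$.
\end{proof}

For step functions $f$ on $A$ and $f'$ on $A'$, define
\[
Z(f,f') := \int_A \int_{A'} f(x) f'(y)\, e^{-t|x-y|^2}\,dy\,dx.
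\]

\begin{prop} \label{pExpand}
The function $Z(f,f')$ is a linear combination of terms. Suppose that the
term~\eqref{eqTerm} with $a = (a_1,\ldots,a_k)$ occurs in it.
\begin{enumerate}
\item[(a)] We have $b \ge \dist(A,A')^2$ and $m \ge 2\dim(A - A') - k$.
\item[(b)] If $k \ge 1$, there are vertices $v$ of $f$ and $w$ of $f'$ with
\[
b + a_1 + \cdots + a_k = |v-w|^2 \quad \text{and} \quad a_k = \langle v-w,
u \rangle^2,
\]
where $u$ is a unit vector along an edge line of $f$ through $v$ or along
an edge line of $f'$ through $w$.
\end{enumerate}
\end{prop}

\begin{proof}
The volume of the parallel slices of a polytope is piecewise polynomial.
Hence the image of the measure $f(x)f'(y)\,dx\,dy$ under $(x,y) \mapsto
x-y$ has a density on $A - A'$ which is a finite sum of products of a step
function and a polynomial. The first statement and~(a) now follow from
Lemma~\ref{lGauss}.

By Lemma~\ref{lIndep}, we may compute the expansion in a different way to
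prove~(b). We allow a polynomial factor $h(x,y)$ in the integrand and use
induction on $\dim A + \dim A'$. Suppose that a vector $z \ne 0$ is
parallel to both $A$ and $A'$. Then $|x-y|$ is constant in the direction
$(z,z)$, and $h$ is the derivative of a polynomial in this direction.
Integration by parts reduces the integral to integrals of the same kind for
pairs $(f_B,f')$ and $(f,f'_{B'})$.

If there is no such $z$, then $(x,y) \mapsto x-y$ is an affine isomorphism
$A \times A' \to A - A'$. It carries $f(x)f'(y)$ to a step function whose
iterated jumps are, up to sign, products of iterated jumps of $f$ and $f'$.
So every flag of this function starts with a point $A_0 = v - w$ and a line
$A_1$ of the form $L - w$ or $v - L'$, with $L$ and $L'$ edge lines through
$v$ and $w$. In Lemma~\ref{lGauss}, the terms belonging to this flag
satisfy $b + a_1 + \cdots + a_k = |A_0|^2$ and $a_k = |A_0 - o_{A_1}|^2$.
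This proves~(b).
\end{proof}

\section{The number of flags} \label{sFlags}

In this section we bound the number of vertices of a polyhedral set $X$ in
terms of $\mu_X$. Put
\[
N(X) := \sum_\fl \mult_{\one_X}(\fl)^2.
\]
For a convex polytope or a polygonal domain, this is the number of complete
flags of faces.

\begin{theorem} \label{tFlags}
Let $X \subset \RR^d$ be a polyhedral set.
\begin{enumerate}
\item[(a)] The coefficient of the term $t^{-d}$ in $Z_X$ equals $(-1)^d
N(X)/(2^d d!)$. In particular, $\mu_X$ determines $N(X)$.
\item[(b)] If $X$ is a convex polytope, then for each $\ell > 0$ the
measure $\mu_X$ determines the number of complete flags whose edge has
length $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be a step function on a subspace $A$ of dimension $j$, and let $a$
be a word of length $k \le j$. Write $c_a(f)$ for the coefficient of
$t^{-(2j-k)/2} I_a$ in $Z(f,f)$. We claim that
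\begin{equation} \label{eqRec}
c_a(f) = -\frac{1}{2(j-k)} \sum_B c_a(f_B) \qquad \text{for } k < j.
\end{equation}
In the sense of distributions on $A$, the gradient of $f$ is $-\sum_B
\nu_B f_B\, \sigma_B$, with $\sigma_B$ the Lebesgue measure on $B$.
Moreover, the function $\varphi = e^{-t|x|^2}$ on $\RR^j$ satisfies
$-\Delta\varphi = (4t^2\partial_t + 2jt)\varphi$. Integrating by parts in
both variables, we obtain
\begin{equation} \label{eqLaplace}
(4t^2\partial_t + 2jt)\, Z(f,f) = \sum_{B,B'} \langle \nu_B, \nu_{B'}
\rangle\, Z(f_B,f_{B'}).
\end{equation}
We compare the coefficients of $t^{-(2j-2-k)/2} I_a$ on both sides.

Differentiating an iterated integral produces a factor $e^{-\alpha t}$ with
$\alpha > 0$. So on the left hand side only the term $t^{-(2j-k)/2} I_a$ of
$Z(f,f)$ contributes, and it gives $\bigl(-2(2j-k) + 2j\bigr) c_a(f) =
-2(j-k)c_a(f)$. On the right hand side, the summands with $B = B'$ give
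$\sum_B c_a(f_B)$. If $B \ne B'$ are parallel, all terms of
$Z(f_B,f_{B'})$ have $b > 0$ by Proposition~\ref{pExpand}(a). If they are
not parallel, then $\dim(B - B') = j$, so all terms with the word $a$ have
$m \ge 2j-k$. In both cases there is no contribution. This
proves~\eqref{eqRec}.

On a point we have $c_\emptyset(f) = f^2$. Applying~\eqref{eqRec} $d$ times
yields~(a). For the indicator function $f$ of a segment of length $\ell$ we
have
\[
Z(f,f) = \ell^2\, t^{-1/2} I_{(\ell^2)} + t^{-1}\bigl(e^{-\ell^2 t} -
1\bigr).
\]
Applying~\eqref{eqRec} $d-1$ times with $a = (\ell^2)$, we see that
$c_a(\one_X)$ is the number in~(b) times a non-zero constant which depends
only on $d$ and $\ell$.
\end{proof}

For example, $\mu_X$ determines the number of sides of every polygonal
domain, and the list of edge lengths of every convex polygon or convex
polyhedron in $\RR^3$. To pass from flags to vertices we need the following
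lemma. Its first part is the usual lower bound for the support of a cycle
in the building of $\mathrm{GL}_d$.

\begin{lemma} \label{lVertices}
Let $X \subset \RR^d$ be a polyhedral set.
\begin{enumerate}
\item[(a)] The number of vertices of $X$ is at most $N(X)/d!$.
\item[(b)] $X$ is contained in the convex hull of its vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplicities of $\one_X$ are integers. So for~(a) it suffices to show
that a vertex $v$ of a step function $f$ on $\RR^d$ belongs to at least
$d!$ flags. This is clear for $d \le 1$.

Let $\fl$ be a flag and $1 \le i \le d-1$. Consider the iterated jump of
$f$ on $A_{i+1}$. Its jumps along a small circle around a general point of
$A_{i-1}$ add up to zero. Taking further jumps, we see that the
multiplicities of all chains which agree with $\fl$ except possibly in
$A_i$ add up to zero, with suitable signs. Hence there is another flag
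which differs from $\fl$ only in $A_i$.

Assume that some line $L$ through $v$ lies in the hyperplane $A_{d-1}$ of
every flag at $v$. Choose a flag at $v$ for which the least index $i$ with
$L \subseteq A_i$ is as large as possible. Then $1 \le i \le d-1$, and
$A_i$ is spanned by $A_{i-1}$ and $L$. Exchanging $A_i$ gives a flag with a
larger index, which is a contradiction. So the flags at $v$ involve at
least $d$ hyperplanes. By induction, each of these belongs to at least
$(d-1)!$ flags at $v$. This proves~(a).

For~(b), let $v$ be an extreme point of the convex hull of $X$. Near $v$,
the function $\one_X$ is non-zero, invariant under dilations about $v$, and
supported in a pointed cone. In positive dimension, a function with these
properties is not constant. So it has a non-zero jump across some
hyperplane through $v$, and this jump has the same properties. Continuing,
we obtain a flag at $v$.
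\end{proof}

\section{Polytopes in general position} \label{sGeneral}

Throughout this section $d \ge 2$, and $P$ is either a $d$-dimensional
convex polytope or a polygonal domain with no three collinear vertices. We
write $n$ for the number of its vertices. For faces $G$ and $G'$ of $P$,
let $\delta(G,G')$ be the distance between their affine hulls. For a pair
$p$ of vertices, let $|p|$ be their distance.

Triangulate the tangent cone $C_w$ of $P$ at a vertex $w$ without adding
rays, and put
\[
R_w(\nu) := \sum \frac{|\det(u_1,\ldots,u_d)|}{\langle \nu,u_1 \rangle
\cdots \langle \nu,u_d \rangle},
\]
where the sum runs over the simplicial cones of the triangulation, with
generators $u_1,\ldots,u_d$. This rational function equals $\int_{C_w}
e^{-\langle \nu,y \rangle} dy$ where the integral converges. So it is
non-zero and independent of the triangulation. At a reflex corner of a
polygonal domain we use the complementary cone and change the sign. We also
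need the function
\[
\tau(x,y,z) := \frac{(x^2 + y^2 - z^2)^2}{4y^2}.
\]
In a triangle with side lengths $x,y,z$, it is the squared length of the
projection of the first side onto the line of the second.

We say that $P$ is in \emph{general position} if the following conditions
hold.
\begin{enumerate}
\item[(G1)] If $w$ is a vertex and $G$ is a face with $w \notin \aff G$,
then $\delta(G_1,G_2) = \delta(w,G)$ holds only for the pair of faces
$\{G_1,G_2\} = \{w,G\}$.
\item[(G2)] If $F$ is a facet with normal $\nu$ and $w \notin F$ is a
vertex, then $R_w(\nu) \ne 0$.
\item[(G3)] If $\{v,v'\}$ is an edge and $w$ is a third vertex, then the
relation
\[
\tau\bigl(|v-w|,|p|,|p'|\bigr) = \tau\bigl(|v-w|,|v-v'|,|v'-w|\bigr)
\]
holds only for the pairs of vertices $p = \{v,v'\}$ and $p' = \{v',w\}$.
\end{enumerate}
By~(G1), the distances between vertices are pairwise distinct, and no edge
at $w$ is parallel to the facet $F$ in~(G2). Hence $R_w(\nu)$ is defined.
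Condition~(G3) excludes accidental relations between the distances. It
plays the role which the classification of relations plays in~\cite{BK2}.

\begin{lemma} \label{lDense}
There are projective transformations $T$ arbitrarily close to the identity
such that $T(P)$ is in general position.
\end{lemma}

\begin{proof}
On a dense open subset of a neighborhood of the identity, each of the
finitely many conditions says that some rational function of $T$ does not
vanish. So we have to show that none of these functions is identically
zero. For~(G1) and~(G3) we may test this with arbitrary $T$, since only
affine hulls are involved. By \emph{sending a hyperplane $\Lambda$ to
infinity} we mean letting $T$ tend to a transformation which maps $\Lambda$
to the hyperplane at infinity.

Consider~(G1). If neither $G_1$ nor $G_2$ equals $w$, send to infinity a
hyperplane through $w$ which contains no other vertex. Then $\delta(w,G)
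\to \infty$, whereas $\delta(G_1,G_2)$ stays bounded. Now let $G_1 = w$ and
$G_2 \ne G$. We may assume $w \notin \aff G_2$. One of the subspaces $\aff
G$ and $\aff G_2$ does not contain the other. Send to infinity a hyperplane
which contains this subspace, but neither the other one nor $w$. Then
exactly one of the two distances is unbounded.

For~(G2), take $w$ as the origin, so that $F$ has an equation $\langle
\nu,y \rangle = c$ with $c \ne 0$. The transformation $y \mapsto y/(1 +
\langle \lambda,y \rangle)$ preserves the tangent cone at $w$ and changes
the normal to $\nu + c\lambda$. Since $R_w \ne 0$, a suitable small
$\lambda$ gives a non-zero value.

Finally, assume that the relation in~(G3) holds for all $T$. Fix a
projective image and apply a linear map with Gram matrix $M$. The squared
length of a pair with difference vector $z$ becomes the linear form $z^T M
z$ in $M$. Denote this form by $q$, indexed by the pair. The relation reads
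\[
(q_{vw} + q_p - q_{p'})^2\, q_{vv'} = (q_{vw} + q_{vv'} - q_{v'w})^2\, q_p,
\]
and the right hand side is a non-zero polynomial in $M$. By unique
factorization, $q_p$ is proportional to $q_{vv'}$. So $p$ is parallel to
$\{v,v'\}$ in every projective image, which forces both pairs to span the
same line. No three vertices are collinear, hence $p = \{v,v'\}$. The
relation now implies that either $|p'| = |v'-w|$ for all $T$, or $|p'| =
|v' + w - 2v|$ for all $T$. In the first case $p' = \{v',w\}$, as we saw
for~(G1). In the second case, send to infinity a hyperplane through $v$
which contains no other vertex. Then $|v' + w - 2v| \sim 2|v|$, whereas
$|p'| \le (1 + o(1))|v|$. This is a contradiction.
\end{proof}

The next lemma extracts the sub-configurations from $\mu_P$.

\begin{lemma} \label{lVisible}
Let $P$ be in general position, and let $Q$ be a polyhedral set with $\mu_Q
= \mu_P$. Let $\{v,v'\}$ be an edge of $P$ and $w$ a third vertex. Then $Q$
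has vertices $\tilde v \ne \tilde v'$ on a common edge line and a vertex
$\tilde w$ outside this line such that $|\tilde v - \tilde w| = |v-w|$ and
\[
\tau\bigl(|\tilde v - \tilde w|, |\tilde v - \tilde v'|, |\tilde v' -
\tilde w|\bigr) = \tau\bigl(|v-w|,|v-v'|,|v'-w|\bigr).
\]
In particular, every distance between vertices of $P$ is a distance between
vertices of $Q$.
\end{lemma}

\begin{proof}
Choose a chain of faces $F_0 \subset F_1 \subset \cdots \subset F_{d-1} =:
F$ with $F_0 = v$ and $F_1 = [v,v']$, such that the facet $F$ does not
contain $w$. Put $\delta_i := \delta(w,F_i)$. By~(G1),
\[
a := \bigl(\delta_{d-1}^2,\ \delta_{d-2}^2 - \delta_{d-1}^2,\ \ldots,\
\delta_0^2 - \delta_1^2\bigr)
\]
has positive entries, so it is a word. We claim that the term $t^{-d/2}
I_a$ occurs in $Z_P$.

We have $Z_P = \int g(x) e^{-t|x|^2} dx$, where $g(x) := \vol\bigl(P \cap
(P+x)\bigr)$. The function $g$ is given by polynomials $h_\sigma$ on
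finitely many convex polytopes $\sigma$ with disjoint interiors. Form the
step function
\[
g^0 := \sum_\sigma h_\sigma(0)\, \one_\sigma.
\]
By Lemma~\ref{lGauss}(b), the part of $Z_P$ with $m = d$ is $\pi^{d/2}
t^{-d/2}\, \Gamma(g^0)$. By Lemma~\ref{lGauss}(a), the words in
$\Gamma(g^0)$ with the first letter $\delta_{d-1}^2$ come from the jumps of
$g^0$ across hyperplanes at distance $\delta_{d-1}$ from the origin. Let us
find these jumps.

Fix $x_0$, and consider a point $y_0$ in the relative interiors of a face
$G$ of $P$ and of a face $G' + x_0$ of $P + x_0$. If $\dim(G - G') = d$,
then a small vector $x - x_0$ is the sum of a vector parallel to $G$ and a
vector parallel to $G'$, both depending linearly on it. Near $y_0$, the set
$P \cap (P+x)$ is then a translate of $P \cap (P+x_0)$ by the first vector.
So the integral of a smooth cutoff function at $y_0$ over $P \cap (P+x)$ is
smooth in $x$. A partition of unity shows that $g$ is smooth outside the
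union of those sets $G - G'$ which have dimension less than $d$.

Hence $g^0$ can only jump across hyperplanes of the form $\aff G - \aff
G'$. The distance of such a hyperplane from the origin is $\delta(G,G')$.
By~(G1), the only ones at distance $\delta_{d-1}$ are $H := \aff F - w$ and
$-H$, and the jump across $H$ vanishes outside $F - w$.

Now let $x_0$ be a general point of $F - w$. Then only the point $y_0 = w +
x_0$ gives a non-smooth contribution. Near this point, $P$ is a half-space
$\langle \nu,y \rangle \le c$, and $P + x$ is the cone $w + x + C_w$. We
use the sign-flipping argument of Lawrence~\cite{Law}. Reversing a
generator $u_i$ of a simplicial cone changes the sign of its indicator
function, modulo a cone which contains a line parallel to $u_i$. Since
$\langle \nu,u_i \rangle \ne 0$, the latter cone contributes a smooth
function, by the argument above. When all $\langle \nu,u_i \rangle$ are
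positive, the half-space cuts off a simplex from the cone. Adding up the
volumes of these simplices, we find that $g(x)$ differs near $x_0$ by a
smooth function from
\[
\frac{R_w(\nu)}{d!}\, \max\bigl\{c - \langle \nu, w + x \rangle,\,
0\bigr\}^d.
\]
Thus the jump of $g^0$ across $H$ is $\pm R_w(\nu)\, \delta_{d-1}^d/d!$
times $\one_{F-w}$. This is non-zero by~(G2).

The flags of this jump correspond to the flags of faces of $F$. The partial
sums of the associated word are the squared distances from $w$ to the
affine hulls of these faces. By~(G1), different flags give different words.
Since $g$ is even, $H$ and $-H$ contribute equally. This proves the claim.

As $Z_Q = Z_P$, the term $t^{-d/2} I_a$ also occurs in $Z_Q$. The sum of
the letters of $a$ is $|v-w|^2$, and the last letter is
$\tau(|v-w|,|v-v'|,|v'-w|)$. Proposition~\ref{pExpand}(b) yields vertices
$\tilde v$ and $\tilde w$ of $Q$ at distance $|v-w|$, and an edge line
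through one of them, say $\tilde v$, onto which $\tilde w - \tilde v$ has a
projection of the required length. The line does not contain $\tilde w$,
because $a$ has at least two letters. For $\tilde v'$ we take a second
vertex on this line. The last statement follows since every vertex of $P$
lies on at least two edges.
\end{proof}

We still need a relabeling lemma of the kind used in~\cite{BK1,BK2}. Here
only some of the triangles are available.

\begin{lemma} \label{lPerm}
Let $V$ and $W$ be sets with $n \ge 3$ elements, and let $\mathcal G$ be a
graph on $V$ in which every vertex has degree at least two. Let $\psi$ be a
bijection from the $2$-subsets of $V$ to those of $W$. Assume that $\psi$
maps the three sides of every triangle containing an edge of $\mathcal G$
to the three sides of a triangle. Then there is a bijection $\pi \colon V
\to W$ with $\psi(\{v,w\}) = \{\pi(v),\pi(w)\}$ for all $v \ne w$.
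\end{lemma}

\begin{proof}
Let $v_1$ and $v_2$ be two neighbors of $v$. By hypothesis we can write
\[
\psi(\{v,v_1\}) = \{x,x_1\}, \quad \psi(\{v,v_2\}) = \{x,x_2\}, \quad
\psi(\{v_1,v_2\}) = \{x_1,x_2\}.
\]
For any further $w$, the pair $\{v,w\}$ lies in a triangle with $\{v,v_1\}$
and in a triangle with $\{v,v_2\}$. So its image meets both $\{x,x_1\}$ and
$\{x,x_2\}$. This image is not $\{x_1,x_2\}$, hence it contains $x$. Set
$\pi(v) := x$. Then $\psi$ maps all pairs containing $v$ to pairs
containing $\pi(v)$. If $\pi(v) = \pi(w)$ with $v \ne w$, this point would
lie in $2n-3 > n-1$ pairs. So $\pi$ is bijective, and the assertion
follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem} \label{tMain}
Let $P$ be in general position, and let $Q$ be a polyhedral set with at
most $n$ vertices. If $\mu_Q = \mu_P$, then $Q$ is congruent to $P$.
\end{theorem}

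\begin{proof}
The $\binom n2$ distances between the vertices of $P$ are distinct, and by
Lemma~\ref{lVisible} they all occur in $Q$. So $Q$ has exactly $n$
vertices, and there is a unique length-preserving bijection $\psi$ from the
pairs of vertices of $P$ to those of $Q$.

Let $\{v,v'\}$ be an edge of $P$ and $w$ a third vertex. Take $\tilde v$,
$\tilde v'$, $\tilde w$ from Lemma~\ref{lVisible}. Then $\psi(\{v,w\}) =
\{\tilde v,\tilde w\}$. The pairs $p := \psi^{-1}(\{\tilde v,\tilde v'\})$
and $p' := \psi^{-1}(\{\tilde v',\tilde w\})$ satisfy the relation in~(G3),
so $p = \{v,v'\}$ and $p' = \{v',w\}$. Thus Lemma~\ref{lPerm} applies to
the edge graph of $P$, and $\psi$ is induced by a bijection of the
vertices. This bijection preserves all distances, so it extends to an
isometry of $\RR^d$. After applying the isometry, we may assume that $P$
and $Q$ have the same vertices and that $\psi$ is the identity. The above
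argument also shows that every edge of $P$ spans an edge line of $Q$.

If $P$ is convex, then $Q \subseteq P$ by Lemma~\ref{lVertices}(b). The
total mass of $\mu_P$ is $\vol(P)^2$, so the volumes agree and $Q = P$.

Now let $P$ be a polygonal domain. The line spanned by a side contains only
two vertices. So the jump of $\one_Q$ across this line is $\pm 1$ on the
side and zero elsewhere. This accounts for $2n$ flags of $Q$. By
Theorem~\ref{tFlags} we have $N(Q) = N(P) = 2n$, hence $Q$ has no other
edge lines. Therefore all jumps of $\one_Q - \one_P$ are even. Since this
function has compact support and values in $\{0,\pm 1\}$, it is zero.
\end{proof}

A convex $d$-polytope is called \emph{simple} if each vertex lies on
exactly $d$ facets. This is the case for generic facets.

\begin{cor} \label{cSimple}
Every simple polytope and every polygonal domain in general position is
reconstructible among all polyhedral sets. In particular:
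\begin{enumerate}
\item[(a)] For all $d \ge 2$ and $k$ there is a non-zero polynomial $\Phi$
on $(\RR^d)^k$ such that every bounded set $\{x \mid \langle z_i,x \rangle
\le 1 \text{ for } i = 1,\ldots,k\}$ with $\Phi(z_1,\ldots,z_k) \ne 0$ is
reconstructible among all polyhedral sets.
\item[(b)] For all $n$ there is a non-zero polynomial $\Phi$ on $(\RR^2)^n$
such that every polygonal domain whose vertices satisfy
$\Phi(v_1,\ldots,v_n) \ne 0$ is reconstructible among all polyhedral sets.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $N(P) = d!\, n$. If $\mu_Q = \mu_P$, then $Q$ has at most $n$
vertices by Theorem~\ref{tFlags} and Lemma~\ref{lVertices}(a). So
Theorem~\ref{tMain} applies.

In~(a), consider the parameters which give a bounded set that is not simple
or not in general position. In~(b), consider those which belong to some
polygonal domain that has three collinear vertices or is not in general
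position. Both sets of parameters are semialgebraic, and by
Lemma~\ref{lDense} they have empty interior. Hence each lies in the zero
set of a non-zero polynomial.
\end{proof}

In dimension three we can treat every combinatorial type. We use a theorem
of Steinitz~\cite{SR}: the convex polyhedra in $\RR^3$ of a given type with
$E$ edges form a manifold of dimension $E + 6$. The device of showing by a
dimension count that the competitor is generic as well is also used
in~\cite{GTT}.

\begin{cor} \label{cThree}
In the manifold of convex polyhedra of a given combinatorial type in
$\RR^3$, all members outside a semialgebraic subset of lower dimension are
reconstructible among all convex polyhedra.
\end{cor}

\begin{proof}
Let the type have $E$ edges and $n$ vertices. To each polyhedron assign the
vector of distances between its vertices. The fibers of this map are the
congruence classes, which have dimension~$6$. For each of the finitely many
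types with $E$ edges, the polyhedra which are not in general position form
a semialgebraic set. It has empty interior by Lemma~\ref{lDense}, so their
distance vectors form a set of dimension less than $E$. Let $\mathcal B
\subset \RR^{\binom n2}$ consist of all vectors whose coordinates are
selected from the coordinates of one such distance vector. Then $\mathcal
B$ is semialgebraic of dimension less than $E$. We exclude the polyhedra
whose distance vector lies in $\mathcal B$.

Any remaining $P$ is in general position. Let $Q$ be a convex polyhedron
with $\mu_Q = \mu_P$. A polyhedron has four flags for each edge, so $Q$ has
$E$ edges by Theorem~\ref{tFlags}. By Lemma~\ref{lVisible}, all distances
of $P$ occur in $Q$. The choice of $P$ therefore implies that $Q$ is in
general position, too. Applying Lemma~\ref{lVisible} with the roles
reversed, we see that the distances of $Q$, which are distinct, all occur
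in $P$. So $Q$ has at most $n$ vertices, and Theorem~\ref{tMain} completes
the proof.
\end{proof}

\section{Other convex bodies} \label{sBodies}

So far, all competitors were polyhedral. In this section we consider
arbitrary convex bodies in the plane, i.e., compact convex sets with
non-empty interior. For such a body $K$ and a unit vector $u$, let
$\ell_u(y)$ be the length of the chord which $K$ cuts from the line $y +
\RR u$, where $y \in u^\perp$. For $r \ge 0$ we have
\begin{equation} \label{eqChord}
g_K(ru) := \vol\bigl(K \cap (K + ru)\bigr) = \int_{u^\perp}
\max\{\ell_u(y) - r,\, 0\}\,dy.
\end{equation}
The density of $\mu_K$ at $r$ is $2\pi r$ times the average of $g_K(ru)$
over $u$. The behavior of this average near $r = 0$ for polygons is
classical. The converse given in the following lemma may well be known, and
we prove it for completeness.

\begin{lemma} \label{lPolygon}
Let $P$ be a convex polygon and $K$ a plane convex body with $\mu_K =
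\mu_P$. Then $K$ is a polygon.
\end{lemma}

\begin{proof}
The function $g_P$ is piecewise quadratic, and near the origin its pieces
are sectors. So there is $r_0 > 0$ such that the average of $g_K(ru)$ is a
polynomial of degree at most two in $r \in [0,r_0]$. We may assume that $K$
contains a disc of diameter larger than $r_0$.

The function $\ell_u$ is concave on the projection of $K$. Hence for $0 < r
< r_0$ the set $\{\ell_u > r\}$ is an interval, whose left end
$\alpha_u(r)$ is convex in $r$ and whose right end $\beta_u(r)$ is concave
in $r$. By~\eqref{eqChord} we have $-\partial_r\, g_K(ru) = \beta_u(r) -
\alpha_u(r)$. The average of these concave functions is affine. So for
almost all $u$, the function $\alpha_u$ is affine on $(0,r_0)$.

Take such a $u$ which is not parallel to any segment in the boundary of
$K$; this excludes only countably many directions. Then $\ell_u$ increases
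affinely from $0$ to $r_0$ at the left end of the projection. It is the sum
of two concave functions, which describe the two boundary arcs, so both
arcs are straight there. Thus the point at which the left supporting line
touches $K$ is the common endpoint of two boundary segments whose other
endpoints are at distance $r_0$. In particular, it is an endpoint of a
maximal boundary segment of length at least $r_0/2$. There are only
finitely many such endpoints. The support function of $K$ agrees almost
everywhere with that of their convex hull, so $K$ equals this convex hull.
\end{proof}

With the Hausdorff metric, the plane convex bodies form a Baire space. The
passage from a dense set to a residual set in the next proof is a standard
argument in convex geometry, used for instance in~\cite{GSW}.

\begin{theorem} \label{tBaire}
\mbox{}
\begin{enumerate}
\item[(a)] Every convex polygon in general position is reconstructible
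among all plane convex bodies.
\item[(b)] The plane convex bodies which are determined up to congruence by
their chord length distribution, among all plane convex bodies, form a
dense $G_\delta$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(a) follows from Lemma~\ref{lPolygon} and Corollary~\ref{cSimple}.

For~(b), let $\mathcal A_k$ be the set of all $K$ for which there is a
convex body $L$ with $\mu_L = \mu_K$ whose Hausdorff distance from every
congruent copy of $K$ is at least $1/k$. The reconstructible bodies are
those which lie in no $\mathcal A_k$. We claim that $\mathcal A_k$ is
closed. Let $K_i \in \mathcal A_k$ converge to a convex body $K$, and take
corresponding bodies $L_i$ which contain the origin. The measure
$\mu_{K_i}$ determines diameter and area, so the $L_i$ are uniformly
bounded and their areas converge to that of $K$. By Blaschke's selection
theorem, a subsequence converges to a convex body $L$. The indicator
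functions converge in $L^1$, hence $\mu_L = \mu_K$. The distance condition
passes to the limit, so $K \in \mathcal A_k$.

Thus the reconstructible bodies form a $G_\delta$-set. It is dense by~(a)
and Lemma~\ref{lDense}, since the polygons are dense.
\end{proof}

\begin{remark} \label{rOpen}
\mbox{}
\begin{enumerate}
\item[(a)] Some genericity assumption is necessary in
Corollary~\ref{cSimple} and Theorem~\ref{tBaire}, as the dodecagons
of~\cite{MC} show. By Theorem~\ref{tFlags}, any two convex polygons forming
such an example have the same side lengths.
\item[(b)] For $d \ge 4$ and a non-simple polytope in general position,
Theorem~\ref{tMain} gives uniqueness only among polyhedral sets with no
more vertices. We do not know whether this restriction can be removed.
\item[(c)] For $d \ge 3$ we have not proved uniqueness among non-polyhedral
convex bodies. The proof of Lemma~\ref{lPolygon} does not carry over, since
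in $\RR^3$ the function $g_K(ru)$ is a polynomial in small $r$ also for a
ball. The proof of Theorem~\ref{tBaire} shows that an analogue of that
lemma for generic simple polytopes would give part~(b) of the theorem in
every dimension.
\end{enumerate}
\end{remark}

\end{document}
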